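\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cent}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Centralizers of mixing graph maps]{Centralizers of mixing graph maps\\ and common fixed points on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37E25, 54H25; Secondary: 37B40, 37E05}

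\begin{abstract}
Let $f$ be a topologically mixing, piecewise monotone self-map of a topological graph. We show that, in a suitable metric, every nonconstant continuous map commuting with $f$ has constant slope. Moreover, either each of these maps has an iterate which is an iterate of $f$, or all of them are factors of affine circle maps. We use this structure theorem to prove that two commuting continuous self-maps of a tree, in particular of an interval, have a common fixed point as soon as one of them is piecewise monotone. By the examples of Boyce and Huneke, this assumption cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

On a general compact metric space, mixing puts few restrictions on the maps that commute with a given one. A full shift, for example, commutes with every cellular automaton. On a graph, mixing is a much stronger property. Blokh \cite{Blokh} proved that it implies specification. Hara\'nczyk, Kwietniak and Oprocha \cite{HKO} described the structure of mixing graph maps and derived lower bounds for their entropy. Here we ask how much of this rigidity passes to commuting maps.

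\begin{problem}
Let $f$ be a mixing map of a graph $G$. Describe the continuous maps that commute with $f$, and their entropies. If $G$ is a tree, must each of them share a fixed point with $f$?
\end{problem}

Without the mixing assumption, the last question was posed in the 1950s by Dyer, Shields and Dubins for the interval, and by Isbell \cite{Isbell} for trees. Its history is told in \cite{McDowell}. We will see that mixing is the essential case (Theorem~\ref{thm:reduction}). Boyce \cite{Boyce} and Huneke \cite{Huneke} constructed commuting interval maps without a common fixed point. Our main result says that in any such example, on any tree, neither map can be piecewise monotone.

\begin{main}
Let $\mathcal F$ be a family of pairwise commuting continuous self-maps of a tree. If all members of $\mathcal F$, with at most one exception, are piecewise monotone, then they have a common fixed point.
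\end{main}

On the interval, a common fixed point was found by Cohen \cite{Cohen} when both maps are open, and by Folkman \cite{Folkman} and Joichi \cite{Joichi} when one of them is open. Anu\v si\'c and Mouron \cite{AnM} treated two piecewise monotone maps that commute strongly, that is, satisfy $f\circ g^{-1}=g^{-1}\circ f$. In an open interval map every lap covers the whole interval, and strong commutation is much more restrictive than commutation, so these arguments do not reach the general case. We know of no earlier proof of the Main Theorem even for two piecewise linear maps of the interval.

The main tool is a solution of the first part of the Problem for piecewise monotone $f$ (Theorem~\ref{thm:structure}). A nonconstant continuous map $g$ commuting with $f$ turns out to be piecewise linear, with constant slope, in the metric in which $f$ has constant slope. Furthermore, either $g^m=f^n$ for some $m\ge1$ and $n\ge0$, or both maps are factors of affine maps of the circle. This is a counterpart for graphs of the theorem of Fatou, Julia and Ritt on commuting rational functions (see \cite{Ritt,Eremenko}).

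Several ideas in the proofs are borrowed. We linearize at a periodic point, as in the approach to commuting rational functions through Poincar\'e functions \cite{Eremenko}. The proof that the linearizing path is periodic is adapted from Krebs's proof of Cobham's theorem \cite{Krebs}. Taking the median of an invariant measure is a familiar device for group actions on trees and dendrites (see \cite{DM}). The collapsing of subcontinua that do not grow follows Blokh \cite{Blokh}, and our treatment of endpoints is modelled on the inaccessible points of \cite{HKO}.

\subsection{Entropy of commuting maps}
By \cite{HKO}, a graph map which is mixing but not exact has entropy bounded below in terms of the graph. The structure theorem gives a restriction of another kind. On the maps commuting with a mixing, piecewise monotone map $f$, entropy is additive and takes a discrete set of values. These values are either all multiples of one number, or all logarithms of integers (Corollary~\ref{cor:entropy}). A map which is mixing but not exact never commutes with such an $f$, and its own centralizer can behave quite differently (Example~\ref{ex:pure}).

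\section{Basic definitions and notation}

\subsection{Notation and terminology}
All maps are continuous, and $f^0=\id$. A \emph{subcontinuum} is a nonempty compact connected subset, possibly a single point. Arcs are nondegenerate. Convergence of subcontinua refers to the Hausdorff metric. A set $A$ is \emph{invariant} under $f$ if $f(A)\subset A$. A map is \emph{monotone} if the preimage of every point is connected.

\subsection{Topological graphs}
A \emph{graph} $G$ is a continuum homeomorphic to a finite one-dimensional simplicial complex. A \emph{length metric} on $G$ is the path metric obtained by identifying each edge with a compact interval of $\R$. After a subdivision we may assume that the edges are isometrically embedded. We write $|A|$ for the Lebesgue measure of $A\subset G$.

A \emph{segment} is an arc contained in an edge. A \emph{side} at $x$ is a germ of segments having $x$ as an endpoint. Each point has finitely many sides. A path in $G$ is \emph{piecewise isometric} if every compact interval of parameters is a finite union of intervals that are mapped isometrically onto segments.

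A \emph{tree} $T$ is a graph containing no circle. We write $\End(T)$ for its set of endpoints, and $[x,y]$ for the smallest subcontinuum containing $x$ and $y$. We use the following standard facts (see \cite{Nadler}). Every map of a tree has a fixed point. A monotone image of a tree is a tree or a point. The intersection of a family of pairwise intersecting subcontinua of a tree is a subcontinuum. Finally, the fixed point set of a periodic homeomorphism of a tree is connected, because the arc between two fixed points is fixed pointwise.

\subsection{Topological dynamics}
A graph map $f$ is \emph{transitive} if the orbit of every arc is dense, and \emph{totally transitive} if all its iterates $f^n$, $n\ge1$, are transitive. It is \emph{mixing} if for all nonempty open sets $U,V$ the set $f^n(U)$ meets $V$ for all large $n$. It is \emph{exact} if every arc is mapped onto $G$ by some iterate. A totally transitive tree map is mixing (see \cite[Section 2.3]{HKO}). We denote topological entropy by $h$.

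A graph map is \emph{piecewise monotone} if the graph is a finite union of arcs on each of which the map is monotone. Intervals of constancy are allowed. A map has \emph{constant slope} $\mu>0$ if the graph is a finite union of segments, each mapped affinely into an edge with slope $\pm\mu$. Such a map sends sides to sides, and slopes multiply under composition.

\begin{theorem}\label{thm:known}
Let $f$ be a mixing, piecewise monotone map of a graph $G$. Then $f$ is exact, has a periodic point, and has positive entropy. There is a length metric on $G$ in which $f$ has constant slope $e^{h(f)}$.
\end{theorem}

Exactness is \cite[Corollary 7.6]{HKO}. Periodic points and positive entropy follow from Blokh's specification theorem (see \cite[Section 10]{HKO}). The last assertion is due to Parry \cite{Parry} for the interval, and to Alsed\`a and Misiurewicz \cite{AM} for graphs.

The \emph{centralizer} $\cent(f)$ is the set of nonconstant maps $g\colon G\to G$ with $f\circ g=g\circ f$. Suppose that $f$ is exact. Then every $g\in\cent(f)$ is onto, since $g(G)$ is invariant under $f$ and contains an arc. So $\cent(f)$ is a semigroup. Moreover, two members of $\cent(f)$ that agree on an arc $K$ agree on every $f^n(K)$, and hence are equal.

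\section{Some auxiliary lemmas}

The first lemma is the usual count of laps of a piecewise expanding map.

\begin{lemma}\label{lem:laps}
Let $f\colon G\to G$ have constant slope $\lambda\ge4$. There are a constant $C>0$ and finite sets $S_n$, containing all vertices, such that:
\begin{enumerate}
\item $f^n$ maps each component of $G\setminus S_n$ affinely into an edge;
\item for each segment $U$ and all large $n$, the set $U\setminus S_n$ has at most $C\lambda^n|U|$ components.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $S$, containing the vertices, such that $f$ maps each component of $G\setminus S$ affinely into an edge. Let $\delta$ be the least distance between two points of $S$. The sets $S_n=\bigcup_{i\le n}f^{-i}(S)$ satisfy (1).

Let $\ell_n$ be the number of components of $U\setminus S_n$. Such a component $V$ is mapped by $f^{n+1}$ affinely into an edge, so $S_{n+1}$ cuts it into at most $2+\lambda^{n+1}|V|/\delta$ pieces. Thus $\ell_{n+1}\le2\ell_n+\lambda^{n+1}|U|/\delta$, and therefore $\ell_n\le2^n\ell_0+2\lambda^n|U|/\delta$. We may take $C=3/\delta$.
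\end{proof}

We say that a function $u$ has \emph{period} $p>0$ on a closed interval $I\subset\R$ if $u(t+p)=u(t)$ whenever $t,t+p\in I$. The next lemma is the continuous form of the gluing lemma used in \cite{Krebs}.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item If $u$ has period $p$ on $I$ and period $q$ on $J$, and $|I\cap J|\ge p+q$, then $u$ has period $p$ on $I\cup J$.
\item If two functions on $\R$, with periods $p$ and $q$, agree on an interval of length $p+q$, then they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t,t+p\in I\cup J$. Since $|I\cap J|\ge p$, both points lie in $I$ or both lie in $J$. Only the second case needs an argument. There is $t'\in t+q\Z$ with $t',t'+p\in I\cap J$, and then $u(t)=u(t')=u(t'+p)=u(t+p)$. This proves (1). In (2), part (1) with $J=\R$ shows that the second function also has period $p$ on $\R$.
\end{proof}

The last lemma goes back to Furstenberg \cite{Furstenberg}.

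\begin{lemma}\label{lem:semigroup}
Let $\Sigma\subset[1,\infty)$ be a multiplicative semigroup which is not contained in a cyclic subgroup of $(0,\infty)$. For every $\eps>0$ there is a sequence $\sigma_0<\sigma_1<\cdots$ in $\Sigma$ with $\sigma_i\to\infty$ and $\sigma_{i+1}\le(1+\eps)\sigma_i$.
\end{lemma}

\begin{proof}
The group generated by $\Sigma$ is dense, so $1<\sigma'/\sigma\le1+\eps$ for some $\sigma,\sigma'\in\Sigma$. Choose $n$ with $(\sigma'/\sigma)^n\ge\sigma'$. List in increasing order the numbers $\sigma^{n-j}(\sigma')^{a+j}$, where $0\le j\le n$ and $a\ge0$.
\end{proof}

\section{Local behavior of commuting maps}

\begin{description}
\item[Standing assumption] In this section and the next, $f$ is a mixing, piecewise monotone map of a graph $G$. We fix a length metric in which $f$ has constant slope $\lambda=e^{h(f)}>1$.
\end{description}

In the two proofs of this section we replace $f$ by an iterate, so that $\lambda\ge4$. We take $C$ and $S_n$ from Lemma~\ref{lem:laps}.

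\begin{lemma}\label{lem:lipschitz}
Every $g\in\cent(f)$ is Lipschitz.
\end{lemma}

\begin{proof}
Put $\eta=1/(2C)$. Choose $\rho>0$ such that $\diam A<\rho$ implies $\diam g(A)<\eta/2$. Let $K$ and $U$ be segments with $U\subset g(K)$, and let $n$ be large.

Call a component $V$ of $U\setminus S_n$ \emph{long} if $|f^n(V)|\ge\eta$. The numbers $|f^n(V)|$ add up to $\lambda^n|U|$. By Lemma~\ref{lem:laps}, the components which are not long contribute at most half of this sum. Hence there are at least $\lambda^n|U|/(2|G|)$ long components.

For a long $V$, let $V^\circ$ be $V$ without its endpoints. Let $K_V$ be a component of $K\cap g^{-1}(V^\circ)$ that contains a preimage of the midpoint of $V$. Since $g(K)\not\subset V^\circ$, the set $g(K_V)$ contains one of the two open halves of $V$. Therefore
\[
\diam g(f^n(K_V))=\diam f^n(g(K_V))\ge\eta/2,
\]
and so $\lambda^n|K_V|\ge\diam f^n(K_V)\ge\rho$. The sets $K_V$ are pairwise disjoint. Summing over the long components gives $|K|\ge\rho|U|/(2|G|)$.

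Thus every segment in $g(K)$ has length at most $2|G||K|/\rho$. Any arc of $G$ is a union of a bounded number of segments, so $\diam g(K)$ is at most a constant multiple of $|K|$.
\end{proof}

\begin{theorem}\label{thm:slope}
Every $g\in\cent(f)$ has constant slope $\mu(g)\ge1$.
\end{theorem}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $g$. Choose a segment $K$ which $g$ maps into an edge, but not to a point. We regard $g|_K$ as a real function. Its derivative exists almost everywhere and is nonzero on a set of positive measure. By Egorov's theorem there are $c>0$, a compact set $E$ of positive measure in the interior of $K$, and a nondecreasing function $\omega$ with $\omega(r)\to0$ as $r\to0$, such that
\begin{equation}\label{eq:egorov}
|g'(x)|\ge c\qquad\text{and}\qquad|g(x+t)-g(x)-g'(x)t|\le\omega(|t|)\,|t|
\end{equation}
for all $x\in E$ and all small $t$. Passing to a subset of small diameter, we may assume that $|g(x)-g(y)|\ge(c/2)|x-y|$ for $x,y\in E$.

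Let $N_n$ be the open $\theta\lambda^{-n}$-neighborhood of $S_n$. By Lemma~\ref{lem:laps}, $\#S_n=O(\lambda^n)$. So $|N_n|\le C'\theta$, with $C'$ independent of $n$ and $\theta$. We also have $|E\cap g^{-1}(N_n)|\le(2/c)|N_n|$. Hence we can fix $\theta>0$ so small that for each $n$ there is $x_n\in E$ with $x_n\notin N_n$ and $g(x_n)\notin N_n$.

Let $J_n$ be the segment with center $x_n$ and radius $\theta\lambda^{-n}/(2L)$. Each of $J_n$ and $g(J_n)$ lies in a component of $G\setminus S_n$. On the segment $f^n(J_n)$, whose length is $\theta/L$, we have
\[
g=f^n\circ g\circ(f^n|_{J_n})^{-1}.
\]
So $g$ maps $f^n(J_n)$ into an edge. By \eqref{eq:egorov}, it differs there from an affine function of slope $\pm g'(x_n)$ by at most $\theta\,\omega(\theta\lambda^{-n})$. Pass to a subsequence along which the two edges involved are fixed and the segments and affine functions converge. In the limit we obtain a segment $K_0$ which $g$ maps affinely into an edge, with slope $\pm\mu$ and $\mu\ge c$.

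Choose $N$ with $f^N(K_0)=G$. Cut $K_0$ into finitely many segments, each mapped affinely into an edge by $f^N$ and by $f^N\circ g=g\circ f^N$. Their images under $f^N$ cover $G$, and $g$ is affine with slope $\pm\mu$ on each of these images. Since $g$ is onto, $\mu\ge1$.
\end{proof}

\section{Structure theorem for centralizers of mixing maps}

Choose $p\ge1$ such that $\Fix(f^p)\ne\emptyset$. This set is finite because $\lambda>1$, and it is invariant under $\cent(f)$. By Theorem~\ref{thm:slope}, $\cent(f)$ acts on the finite set $\mathcal S$ of sides at points of $\Fix(f^p)$. Put $k=(\#\mathcal S)!$, so that the $k$-th iterate of any self-map of $\mathcal S$ is idempotent. Let $F=f^k$ and $\Lambda=\lambda^k$. For a side $s\in\mathcal S$ fixed by $F$ define
\[
\cent_s=\{g\in\cent(f):g(s)=s\},\qquad\Sigma_s=\{\mu(g):g\in\cent_s\}.
\]
Both sets are semigroups, and $\Lambda\in\Sigma_s$.

\begin{lemma}\label{lem:path}
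There is a piecewise isometric path $\Psi\colon[0,\infty)\to G$ which is onto and satisfies
\begin{equation}\label{eq:path}
g(\Psi(t))=\Psi(\mu(g)t)\qquad\text{for all }g\in\cent_s,\ t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_0$ be the isometric parametrization of a segment representing $s$, with $\Psi_0(0)$ the base point of $s$. For $g\in\cent_s$ and small $t$ we have $g(\Psi_0(t))=\Psi_0(\mu(g)t)$. In particular, the point $\Psi(t)=F^n(\Psi_0(\Lambda^{-n}t))$ does not depend on $n$ once $n$ is large. The path $\Psi$ is piecewise isometric, and it is onto by exactness. Equation \eqref{eq:path} holds because $g$ commutes with $F$.
\end{proof}

\begin{lemma}\label{lem:periodic}
If $\Sigma_s$ is not contained in a cyclic subgroup of $(0,\infty)$, then $\Psi$ has a period on a half-line.
\end{lemma}

\begin{proof}
The path $\Psi$ has infinite length, so it runs through some segment three times, and therefore twice in the same direction. This gives $0<a<b$ and $d>0$ with $\Psi(t+d)=\Psi(t)$ for $t\in[a,b]$. By \eqref{eq:path},
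\[
\Psi(t+\sigma d)=\Psi(t)\qquad\text{for all }\sigma\in\Sigma_s,\ t\in[\sigma a,\sigma b].
\]
Apply this to $\sigma$ and to $\sigma'=(1+\eps)\sigma$, both in $\Sigma_s$. By Lemma~\ref{lem:semigroup} we can take $\eps>0$ as small as we like. We get $\Psi(t+\sigma d)=\Psi(t+\sigma'd)$ for $t\in[\sigma'a,\sigma b]$. So $\Psi$ has period $q=\eps\sigma d$ on the interval
\[
[\alpha,\beta]=[\sigma'a+\sigma d,\ \sigma b+\sigma d].
\]
Since $q/(\beta-\alpha)=\eps d/(b-(1+\eps)a)$, we may assume that $q\le(\beta-\alpha)/6$.

Use Lemma~\ref{lem:semigroup} again to find an unbounded increasing sequence $(\sigma_i)$ in $\Sigma_s$ with $\sigma_{i+1}\le2\sigma_i$ and $(\sigma_{i+1}-\sigma_i)\alpha\le\sigma_i(\beta-\alpha)/2$. By \eqref{eq:path}, $\Psi$ has period $\sigma_iq$ on $[\sigma_i\alpha,\sigma_i\beta]$. Two consecutive intervals of this form overlap in length
\[
\sigma_i\beta-\sigma_{i+1}\alpha\ge\sigma_i(\beta-\alpha)/2\ge3\sigma_iq\ge\sigma_0q+\sigma_{i+1}q.
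\]
By Lemma~\ref{lem:glue}(1) and induction, $\Psi$ has period $\sigma_0q$ on $[\sigma_0\alpha,\sigma_i\beta]$ for every $i$.
\end{proof}

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $f$ be a mixing, piecewise monotone map of a graph $G$. There is a length metric on $G$ in which every $g\in\cent(f)$ has constant slope $\mu(g)\ge1$, and at least one of the following holds.
\begin{enumerate}
\item There is $m\ge1$ such that for every $g\in\cent(f)$ we have $g^m=f^n$ for some $n\ge0$.
\item There is a piecewise isometric path $\pi$ from $\R$ onto $G$, with least period $1$, such that every $g\in\cent(f)$ has an affine lift:
\[
g\circ\pi=\pi\circ A_g,\qquad A_g(t)=a_gt+\alpha_g,\qquad a_g\in\Z,\quad|a_g|=\mu(g).
\]
If $g$ and $g'$ commute, then $A_g$ and $A_{g'}$ commute as maps of $\R/\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:slope}. Suppose that, for each $s\in\mathcal S$ fixed by $F$, the semigroup $\Sigma_s$ lies in a cyclic group, with generator $\rho_s>1$. Write $\Lambda=\rho_s^{q_s}$. Let $g\in\cent(f)$ and $s_0\in\mathcal S$. The side $s=F(g^k(s_0))$ is fixed by $F$ and by $g^k$, so $\mu(g^k)=\rho_s^j$ for some $j\ge0$. The maps $g^{kq_s}$ and $F^j$ lie in $\cent_s$ and have the same slope. By Lemma~\ref{lem:path} they are equal. So (1) holds with $m=k\prod_sq_s$.

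Otherwise Lemma~\ref{lem:periodic} applies to some $s$. Let $\pi\colon\R\to G$ be the periodic path which agrees with $\Psi$ on a half-line. We rescale the metric so that its least period is $1$. The identity
\begin{equation}\label{eq:pi}
F(\pi(t))=\pi(\Lambda t)
\end{equation}
holds on a half-line, and hence everywhere by Lemma~\ref{lem:glue}(2). In particular $\pi(\R)$ is invariant under $F$, so $\pi$ is onto.

Let $g\in\cent(f)$. Since $\pi$ is piecewise isometric and onto, there are a nondegenerate interval $J$ and numbers $a=\pm\mu(g)$ and $c$ such that $g(\pi(t))=\pi(at+c)$ for $t\in J$. Applying $F^n$ and using \eqref{eq:pi}, we get
\[
g(\pi(t))=\pi(at+\Lambda^nc)\qquad\text{for }t\in\Lambda^nJ.
\]
The two sides have periods $1$ and $1/|a|$. For large $n$ they agree everywhere, by Lemma~\ref{lem:glue}(2). This defines $A_g$. It also shows that $|a|$ is a period of $\pi$, so $a\in\Z$.

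If $g$ and $g'$ commute, then $\pi\circ A_g\circ A_{g'}=\pi\circ A_{g'}\circ A_g$. The two affine compositions differ by a constant. This constant is a period of $\pi$ up to sign, or zero, so it is an integer.
\end{proof}

\begin{corollary}\label{cor:entropy}
Let $f$ be a mixing, piecewise monotone graph map.
\begin{enumerate}
\item For $g,g'\in\cent(f)$ we have $h(g)=\log\mu(g)$ and $h(g\circ g')=h(g)+h(g')$.
\item The entropies of the maps in $\cent(f)$ are either all integer multiples of $h(f)/m$, for one $m\ge1$, or all logarithms of integers.
\item Every mixing map commuting with $f$ is exact.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g^m=f^n$, then $h(g)=(n/m)\log\lambda=\log\mu(g)$. In the second case of Theorem~\ref{thm:structure}, $g$ is a finite-to-one factor of the circle map $A_g$, so $h(g)=\log|a_g|$. This gives (1) and (2). Part (3) follows from Theorem~\ref{thm:known}, since the maps in $\cent(f)$ are piecewise monotone.
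\end{proof}

\section{Examples}

If $e^{h(f)}$ is not an integer, then the first case of Theorem~\ref{thm:structure} holds. The second case is not confined to the circle and the interval.

\begin{example}
The maps $t_a(x)=\dist(ax,2\Z)$ of $[0,1]$, where $a\ge2$ is an integer, commute with each other. For even $a$ we have $t_a(1-x)=t_a(x)$. Identify $x$ with $1-x$ for $1/4\le x\le3/4$. The quotient is a triod, on which $t_2$ and $t_6$ induce commuting, mixing, piecewise monotone maps. Their entropies are $\log2$ and $\log6$, so they have no common iterate.
\end{example}

The structure theorem fails if $f$ is not piecewise monotone.

\begin{example}\label{ex:pure}
Define $f\colon\R\to\R$ by $f(0)=0$, $f(1/3)=2$, $f(2/3)=-1$ and $f(x+1)=f(x)+1$, interpolating linearly. An interval containing at most one turning point is stretched at least three times. The image of an interval containing two turning points contains some $[n,n+1]$, and $f([n,n+1])=[n-1,n+2]$. So $f$ extends to a map of the arc $[-\infty,\infty]$ which is mixing but not exact. It commutes with the translation $g(x)=x+1$. No iterate $g^m$, $m\ge1$, is an iterate of $f$. Also, $f$ is not a factor of an affine circle map, since it is mixing but not exact.
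\end{example}

The Main Theorem does not extend to graphs that contain a circle.

\begin{example}
The maps $x\mapsto3x$ and $x\mapsto3x+1/2$ of $\R/\Z$ commute. Each has two fixed points, but the maps agree at no point.
\end{example}

Two questions are not settled by our methods. The first is whether commuting $C^1$ maps of the interval must have a common fixed point. The second, discussed in \cite{McDowell}, is whether two arbitrary commuting maps of a tree must agree at some point. The Main Theorem answers both when one of the maps is piecewise monotone.

\section{Fixed points of centralizers on trees}

\begin{theorem}\label{thm:mixing-fixed}
Let $f$ be a mixing, piecewise monotone map of a tree $T$, and let $\Gamma\subset\cent(f)$ be a commutative semigroup containing $f$. Then $\Gamma$ has a common fixed point.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:structure} and distinguish three cases.

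\medskip\noindent\textbf{Case 1.} \emph{The second alternative of Theorem~\ref{thm:structure} holds.}
Choose $t_0$ with $\pi(t_0)\in\End(T)$. An endpoint has only one side, so $\pi(t_0+t)=\pi(t_0-t)$ for small $t$. Applying $f^n$, we see that $\pi$ is symmetric about $A_f^n(t_0)$ on an interval whose length grows like $\lambda^n$. For large $n$, periodicity extends the symmetry to all of $\R$. Moving the origin, we may assume that $\pi$ is even. For $g\in\Gamma$ we then have
\[
\pi(-a_gt+\alpha_g)=g(\pi(-t))=g(\pi(t))=\pi(-a_gt-\alpha_g),
\]
so $2\alpha_g\in\Z$. Thus every $A_g$ maps the set $\{0,1/2\}\subset\R/\Z$ into itself.

If some $a_g$ is even, then $A_g$ is constant on this set, with value $u$, say. All the lifts commute with $A_g$, so they fix $u$, and $\pi(u)$ is a common fixed point. If all the $a_g$ are odd, then $A_g(1/4)=\pm1/4$ in $\R/\Z$ for every $g$, and $\pi(1/4)$ is a common fixed point.

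\medskip
From now on the first alternative holds. We will use the following remark. If $g_1,\dots,g_N\in\Gamma$, then the image of $T$ under $(g_1,\dots,g_N)\colon T\to T^N$ is a graph. Indeed, it is connected, and it is a finite union of straight segments lying in products of edges.

\medskip\noindent\textbf{Case 2.} \emph{Distinct members of $\Gamma$ have distinct slopes.}
The slopes generate a cyclic group, with generator $\rho>1$. Write $g_j$ for the member of $\Gamma$ with slope $\rho^j$, when there is one. The indices $j$ form a semigroup that generates $\Z$. So $g_j$ exists for all $j\ge N$, for some $N\ge2$, and $g_i\circ g_j=g_{i+j}$. Put
\[
\iota(x)=(g_N(x),\dots,g_{2N-1}(x)),\qquad
\sigma(y_0,\dots,y_{N-1})=(y_1,\dots,y_{N-1},g_N(y_0)),
\]
and let $G'=\iota(T)$. For $j\ge0$ we have
\begin{equation}\label{eq:sigma}
\sigma^j(\iota(x))=(g_{N+j}(x),\dots,g_{2N-1+j}(x)).
\end{equation}
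In particular $\sigma\circ\iota\circ g_N=\iota\circ g_{N+1}$. As $g_N$ is onto, $\sigma$ maps $G'$ into itself.

By \eqref{eq:sigma}, $\sigma^N(y)=\iota(y_0)$ for $y\in G'$. So $\sigma^N$ factors through the tree $T$ and is null-homotopic. Hence $\sigma$ acts nilpotently on $H_1(G';\mathbb Q)$, its Lefschetz number is $1$, and it has a fixed point $\iota(x)$. By \eqref{eq:sigma}, $g_{N+j}(x)=g_N(x)$ for all $j\ge0$. Thus $g_N(x)$ is fixed by every member of $\Gamma$.

\medskip\noindent\textbf{Case 3.} \emph{There are $u\ne v$ in $\Gamma$ with the same slope.}
The maps $u^m$ and $v^m$ are iterates of $f$ with the same slope. So $u^m=v^m$, and $m\ge2$. Put
\[
\iota(x)=\bigl(u^iv^{m-i}(x)\bigr)_{i=0}^{m-1},\qquad
\tau(y_0,\dots,y_{m-1})=(y_1,\dots,y_{m-1},y_0),
\]
and let $G'=\iota(T)$. We have $\tau\circ\iota\circ v=\iota\circ u$, and $v$ is onto. So $\tau$ restricts to a homeomorphism of $G'$ with $\tau^m=\id$. The semigroup $\Gamma$ acts on $G'$ coordinatewise and commutes with $\tau$. Let $R\colon G'\to G'$ be the action of $v^m$. Then $R(y)=\iota(y_0)$, so $R$ factors through $T$.

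The set $\Fix(\tau)\subset G'$ contains no arc. Otherwise $v\circ v^{m-1}$ and $u\circ v^{m-1}$ would agree on an arc of $T$, hence on all of $T$, and we would get $u=v$.

Let $P\colon\widetilde G\to G'$ be the universal covering. Since $R$ factors through a tree, it has a lift $\widetilde R\colon G'\to\widetilde G$. If $\widetilde\tau$ is a lift of $\tau$ to $\widetilde G$, then $\widetilde\tau\circ\widetilde R$ and $\widetilde R\circ\tau$ are lifts of the same map $\tau\circ R=R\circ\tau$. Composing $\widetilde\tau$ with a deck transformation, we arrange that
\[
\widetilde\tau\circ\widetilde R=\widetilde R\circ\tau.
\]
Then $\widetilde\tau^m$ is a deck transformation that fixes $\widetilde R(G')$ pointwise, so $\widetilde\tau^m=\id$.

The compact tree $\widetilde R(G')$ is invariant under $\widetilde\tau$, so $\widetilde\tau$ has a fixed point $\tilde z$. It has no other: the arc between two fixed points would be fixed pointwise, and its projection would give an arc in $\Fix(\tau)$. Let $z=P(\tilde z)\in\Fix(\tau)$. For each $y\in\Fix(\tau)$ the point $\widetilde R(y)$ is fixed by $\widetilde\tau$, and so $R(y)=z$. Now let $g\in\Gamma$. As $g(z)\in\Fix(\tau)$, we obtain
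\[
g(z)=g(R(z))=R(g(z))=z.
\]
Any coordinate of $z$ is a common fixed point of $\Gamma$.
\end{proof}

\section{Reduction to mixing maps}

No map in this section is assumed to be piecewise monotone.

\begin{definition}
Maps $f_1,\dots,f_r$ of a tree $T$ form an \emph{irreducible family} if they commute and no proper subcontinuum of $T$ is invariant under all of them.
\end{definition}

Single points count as subcontinua, so an irreducible family has no common fixed point. Each $f_i$ is onto, because $f_i(T)$ is invariant under the whole family.

\begin{description}
\item[Standing assumption] Until Theorem~\ref{thm:reduction}, $f_1,\dots,f_r$ is an irreducible family on a tree $T$, and $\varphi=f_1\circ\dots\circ f_r$.
\end{description}

Let $X=\{(x_0,x_1,\dots):\varphi(x_{n+1})=x_n\}$ be the inverse limit of $\varphi$. Each $f_i$ induces coordinatewise a map $\hat f_i$ of $X$. These maps commute and their composition is a homeomorphism, so each of them is a homeomorphism.

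A subcontinuum of $X$ is the inverse limit of its projections to $T$. This has two consequences. First, no proper subcontinuum of $X$ is invariant under all $\hat f_i$. Second, as in a tree, a family of pairwise intersecting subcontinua of $X$ intersects in a subcontinuum. Together they give the following principle.
\begin{description}
\item[$(\star)$] If a family of pairwise intersecting subcontinua of $X$ is permuted by each $\hat f_i$, then it contains no proper subcontinuum.
\end{description}

\begin{lemma}\label{lem:indecomposable}
The continuum $X$ is not the union of two proper subcontinua.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the convex set of Borel probability measures on $X$ that are preserved by all $\hat f_i$. By the Markov--Kakutani theorem, every nonempty compact set invariant under all $\hat f_i$ carries such a measure. For $\nu\in\mathcal M$, apply $(\star)$ to the subcontinua of measure greater than $1/2$. We find that every proper subcontinuum has measure at most $1/2$.

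Suppose that $X=A\cup B$, where $A$ and $B$ are proper subcontinua. Then $\nu(A)=1/2$ for every $\nu\in\mathcal M$. Fix $i$. If $A$ meets $\hat f_i(A)$, then their union is a subcontinuum, so its measure is $1/2$ or $1$. In all cases
\[
\nu(A\cap\hat f_i(A))\in\{0,1/2\}.
\]
The left side is an affine function of $\nu$, so it is constant on $\mathcal M$.

The set $\Fix(f_i)$ is nonempty, compact and invariant under $\varphi$. Hence $\Fix(\hat f_i)$ is nonempty, and it carries some $\nu\in\mathcal M$. For this measure $\nu(A\cap\hat f_i(A))=\nu(A)$. So the constant is $1/2$.

Now fix any $\nu\in\mathcal M$. We have shown that each $\hat f_i(A)$ equals $A$ up to a $\nu$-null set. Therefore the subcontinua $Y$ with $\nu(A\setminus Y)=0$ are permuted by each $\hat f_i$. They intersect pairwise, and $A$ is one of them. This contradicts $(\star)$.
\end{proof}

\begin{definition}
A subcontinuum $K\subset T$ is \emph{big} if for every $\eps>0$ some image $\varphi^n(K)$ is $\eps$-dense in $T$. Otherwise $K$ is \emph{small}.
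\end{definition}

Points are small and $T$ is big. The maps $f_i$ are onto and uniformly continuous, so they send sufficiently dense sets to $\eps$-dense sets. It follows that $K$ is big if and only if $f_i(K)$ is big. It also follows that the definition does not change when $\varphi$ is replaced by an iterate. In particular, a proper subcontinuum which is invariant under an iterate of $\varphi$ is small.

\begin{lemma}\label{lem:union}
The union of two intersecting small subcontinua is small.
\end{lemma}

\begin{proof}
Suppose that $K\cup K'$ is a big subcontinuum. For each $j$ there is $m_j\ge j$ such that $\varphi^{m_j-i}(K\cup K')$ is $(1/j)$-dense for $0\le i\le j$. Passing to a subsequence, we may assume that for every $i$
\[
\varphi^{m_j-i}(K)\to A_i\qquad\text{and}\qquad\varphi^{m_j-i}(K')\to B_i.
\]
Then $\varphi(A_{i+1})=A_i$, $\varphi(B_{i+1})=B_i$ and $A_i\cup B_i=T$. The inverse limits $A$ of $(A_i)$ and $B$ of $(B_i)$ are subcontinua of $X$. They cover $X$, since a point of $X$ has infinitely many coordinates in the sets $A_i$ or infinitely many in the sets $B_i$. By Lemma~\ref{lem:indecomposable}, one of them, say $A$, equals $X$. Then $A_0=T$, so $K$ is big.
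\end{proof}

\begin{lemma}\label{lem:interior}
There is a big subcontinuum disjoint from $\End(T)$.
\end{lemma}

\begin{proof}
Suppose not. For $e\in\End(T)$ and small $\delta>0$, let $U_e(\delta)$ be the open ball about $e$ of radius $\delta$. Its closure is a segment. By Lemma~\ref{lem:union}, for a given $e$ these segments are either all big or all small. Let $E$ be the set of endpoints for which they are big, and put
\[
L_\delta=T\setminus\bigcup_{e\in E}U_e(\delta).
\]
By Lemma~\ref{lem:union}, $L_\delta$ is small. In particular $E\neq\emptyset$. On the other hand, every nondegenerate subcontinuum meeting $E$ is big.

For small $\delta$ the subcontinuum $f_i(L_\delta)$ is small and nondegenerate, so it misses $E$. Hence $f_i^{-1}(E)\subset E$. Since $f_i$ is onto, it permutes $E$. As there is no common fixed point, $\#E\ge2$. Choose an iterate $\psi$ of $\varphi$ with $\psi^{-1}(e)=\{e\}$ for all $e\in E$. Fix a small $\delta_0$, and then $\eps<\delta_0$ such that
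\begin{equation}\label{eq:ends}
\psi(U_e(\eps))\subset U_e(\delta_0)\qquad\text{and}\qquad\psi^{-1}(U_e(\eps))\subset U_e(\delta_0)\qquad\text{for }e\in E.
\end{equation}

Let $0<\delta\le\eps$. The set $\psi(L_\delta)$ has two properties.
\begin{enumerate}
\item It contains $\End(T)\setminus E$. This follows from the first inclusion in \eqref{eq:ends}, since $\psi$ is onto.
\item It meets $U_e(\delta)$ for each $e\in E$. Indeed, $T\setminus U_e(\delta)$ meets $E$, so it is big and cannot be invariant under $\psi$. Thus $\psi(y)\in U_e(\delta)$ for some $y\notin U_e(\delta)$. By \eqref{eq:ends}, $y\in U_e(\delta_0)$, and so $y\in L_\delta$.
\end{enumerate}
Let $\delta_*$ be the infimum of those $\delta\le\eps$ for which $L_\delta\subset\psi^n(L_\eps)$ for some $n\ge0$. Suppose that $\delta_*>0$. By (2), $\psi(L_{\delta_*})$ meets all the sets $U_e(\delta')$, $e\in E$, for some $\delta'<\delta_*$. By continuity, the same holds for $\psi(L_\delta)$ whenever $\delta\in[\delta_*,\eps]$ is close to $\delta_*$. For such $\delta$, property (1) and connectedness give $\psi(L_\delta)\supset L_{\delta'}$. This contradicts the definition of $\delta_*$.

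Hence $\delta_*=0$. But then $L_\eps$ is big, which is again a contradiction.
\end{proof}

\begin{theorem}\label{thm:reduction}
Suppose that commuting maps $g_1,\dots,g_r$ of a tree have no common fixed point. Then there are a subtree $T$ invariant under all $g_i$, a monotone map $q$ from $T$ onto a tree $T'$, and an irreducible family $f'_1,\dots,f'_r$ on $T'$ with $q\circ g_i|_T=f'_i\circ q$, such that every arc of $T'$ is big. In particular, $f'_1\circ\dots\circ f'_r$ is mixing. If $g_i$ is piecewise monotone, then so is $f'_i$.
\end{theorem}

\begin{proof}
By Zorn's lemma there is a minimal subcontinuum $T$ invariant under all $g_i$. It is not a point, so the maps $f_i=g_i|_T$ form an irreducible family.

Every sufficiently dense subcontinuum of $T$ contains the big subcontinuum of Lemma~\ref{lem:interior}. So a subcontinuum is big as soon as one of its images under the iterates of $\varphi$ is sufficiently dense. Consequently, the big subcontinua form an open set in the Hausdorff metric.

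Write $x\sim y$ if $[x,y]$ is small. By Lemma~\ref{lem:union} this is an equivalence relation, and it has more than one class because $T$ is big. Its classes are connected, and it is closed by the previous paragraph. It is preserved by each $f_i$, since $[f_i(x),f_i(y)]\subset f_i([x,y])$. So the quotient $T'$ is a tree, the quotient map $q$ is monotone, and the $f_i$ induce commuting maps $f'_i$.

The preimage under $q$ of a proper invariant subcontinuum is a proper invariant subcontinuum. Hence the induced family is irreducible. The preimage of an arc of $T'$ is a subcontinuum containing two inequivalent points, so it is big, and therefore so is the arc. Thus $f'_1\circ\dots\circ f'_r$ is totally transitive, and hence mixing.

Finally, suppose that $f_i$ is monotone on an arc $K\subset T$. Then $q\circ f_i$ is monotone on $K$. So $f'_i$ is monotone on $q(K)$, which is an arc or a point.
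\end{proof}

\section{Piecewise monotonicity implies a common fixed point}

\begin{lemma}\label{lem:dichotomy}
Let $f_1,\dots,f_r$ be an irreducible family on a tree $T$ for which every arc is big. If $f\in\{f_1,\dots,f_r\}$ is piecewise monotone, then $f$ is the identity or $f$ is mixing.
\end{lemma}

\begin{proof}
Assume that $f\ne\id$, and let $\varphi=f_1\circ\dots\circ f_r$.

\medskip\noindent\textbf{Step 1.} \emph{No arc $K$ satisfies $\diam f^n(K)\to0$.}
Suppose that $K$ does. Then so does each $\varphi^j(K)$, because $f^n(\varphi^j(K))=\varphi^j(f^n(K))$. Every subcontinuum disjoint from $\End(T)$ lies in some $\varphi^j(K)$. Hence any two points outside $\End(T)$ are asymptotic under $f$.

Choose a subcontinuum $L$ disjoint from $\End(T)$ and so dense that no $f_i(L)$ is a point. Let $x\in L$. The diameters of $f^n(f_i(L))=f_i(f^n(L))$ tend to $0$, and $f_i(L)$ contains a point outside $\End(T)$. So $f_i(x)$ is asymptotic to $x$, that is, the distance from $f_i(f^n(x))$ to $f^n(x)$ tends to $0$. Any limit point of $(f^n(x))$ is therefore a common fixed point. This contradicts irreducibility.

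\medskip\noindent\textbf{Step 2.} \emph{No iterate $f^j$, $j\ge1$, is the identity on an arc.}
Otherwise $f^j$ is the identity on all images of this arc under the iterates of $\varphi$, and hence on $T$. Then $\Fix(f)$ is a subcontinuum invariant under the family. So $\Fix(f)=T$, contrary to our assumption.

\medskip
Let $F=f^j$, where $j\ge1$ is arbitrary. By Step 1, $F$ collapses no arc. So there is a finite set $S$, containing the vertices, such that $F$ is injective on each component of $T\setminus S$. The diameters of pairwise disjoint subcontinua of a tree tend to $0$. Hence Step 1 also shows that for every arc $K$ there are $a<b$ with $F^a(K)\cap F^b(K)\ne\emptyset$. The set
\[
W(K)=\bigcup_{n\ge0}F^{a+n(b-a)}(K)
\]
is then connected, nondegenerate and invariant under $F^{b-a}$.

\medskip\noindent\textbf{Step 3.} \emph{For every arc $K$, some $F^n(K)$ meets $S$.}
Otherwise $W(K)$ is an interval all of whose images avoid $S$. So $F^{2(b-a)}$ is an increasing map of this interval into itself. Either it is the identity, or there is an arc between a point and its image whose iterates converge to a point. Steps 1 and 2 exclude both possibilities.

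\medskip\noindent\textbf{Step 4.} \emph{Any two closed $F$-invariant sets that contain arcs have an arc in common.}
By Step 3, each such set contains a segment representing a side at a point of $S$. There are finitely many of these sides. So there is a largest $m$ for which we can find such sets $A_1,\dots,A_m$, no two of which share an arc.

Take an arc $K\subset A_1$. It is big, so some $\varphi^n(K)$ meets the interior of every $A_i$. Choose arcs $K_i\subset K$ with $\varphi^n(K_i)\subset A_i$, and let $B_i$ be the closure of the $F$-orbit of $K_i$. Then $B_i\subset A_1$ and $\varphi^n(B_i)\subset A_i$. Since arcs are big, $\varphi^n$ collapses no arc. Hence no two of the sets
\[
B_1,\dots,B_m,A_2,\dots,A_m
\]
share an arc. Therefore $2m-1\le m$, that is, $m=1$.

\medskip\noindent\textbf{Step 5.} \emph{The map $f$ is mixing.}
Let $\mathcal A$ be the family of nondegenerate subcontinua that are invariant under some iterate $f^j$, $j\ge1$. By Step 4, applied to a common iterate, the members of $\mathcal A$ intersect pairwise. So their intersection $A_*$ is a subcontinuum. A closed set which is invariant under an iterate of $f$ and contains an arc $K$ also contains a member of $\mathcal A$, namely the closure of $W(K)$. Hence every such set contains $A_*$.

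Let $A\in\mathcal A$. The closed set $f_i^{-1}(A)$ is invariant under an iterate of $f$. It contains an arc, because $f_i$ is onto and $A$ has nonempty interior. So it contains $A_*$. As $A$ was arbitrary, $f_i(A_*)\subset A_*$ for every $i$, and irreducibility gives $A_*=T$. Thus the orbit of every arc under every iterate of $f$ is dense. This means that $f$ is totally transitive, and hence mixing.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fixed point sets are compact, so it is enough to consider a finite family. Suppose that it has no common fixed point. By Theorem~\ref{thm:reduction} we obtain an irreducible family $f_1,\dots,f_r$ on a tree, for which every arc is big, and in which all maps but at most one are piecewise monotone.

By Lemma~\ref{lem:dichotomy}, each piecewise monotone $f_i$ is the identity or is mixing. If all of them are the identity, then the family contains at most one other map, and so it has a common fixed point. If one of them, $f$, is mixing, then the family generates a commutative subsemigroup of $\cent(f)$, since its members are onto. By Theorem~\ref{thm:mixing-fixed} it again has a common fixed point. In both cases this contradicts irreducibility.
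\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Ll.~Alsed\`a and M.~Misiurewicz, \emph{Semiconjugacy to a map of a constant slope}, Discrete Contin. Dyn. Syst. Ser. B \textbf{20} (2015), 3403--3413.

\bibitem{AnM} A.~Anu\v si\'c and C.~Mouron, \emph{Strongly commuting interval maps}, Fund. Math. \textbf{257} (2022), 39--68.

\bibitem{Blokh} A.~M. Blokh, \emph{The ``spectral'' decomposition for one-dimensional maps}, Dynamics Reported \textbf{4} (1995), 1--59.

\bibitem{Boyce} W.~M. Boyce, \emph{Commuting functions with no common fixed point}, Trans. Amer. Math. Soc. \textbf{137} (1969), 77--92.

\bibitem{Cohen} H.~Cohen, \emph{On fixed points of commuting functions}, Proc. Amer. Math. Soc. \textbf{15} (1964), 293--296.

\bibitem{DM} B.~Duchesne and N.~Monod, \emph{Group actions on dendrites and curves}, Ann. Inst. Fourier \textbf{68} (2018), 2277--2309.

\bibitem{Eremenko} A.~Eremenko, \emph{Some functional equations connected with the iteration of rational functions}, Leningrad Math. J. \textbf{1} (1990), 905--919.

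\bibitem{Folkman} J.~H. Folkman, \emph{On functions that commute with full functions}, Proc. Amer. Math. Soc. \textbf{17} (1966), 383--386.

\bibitem{Furstenberg} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{HKO} G.~Hara\'nczyk, D.~Kwietniak, and P.~Oprocha, \emph{Topological structure and entropy of mixing graph maps}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1587--1614; arXiv:1111.0566.

\bibitem{Huneke} J.~P. Huneke, \emph{On common fixed points of commuting continuous functions on an interval}, Trans. Amer. Math. Soc. \textbf{139} (1969), 371--381.

\bibitem{Isbell} J.~R. Isbell, \emph{Commuting mappings of trees}, Bull. Amer. Math. Soc. \textbf{63} (1957), 419.

\bibitem{Joichi} J.~T. Joichi, \emph{On functions that commute with full functions and common fixed points}, Nieuw Arch. Wisk. (3) \textbf{14} (1966), 247--251.

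\bibitem{Krebs} T.~J.~P. Krebs, \emph{A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. \textbf{32} (2021), 203--207.

\bibitem{McDowell} E.~L. McDowell, \emph{Coincidence values of commuting functions}, Topology Proc. \textbf{34} (2009), 365--384.

\bibitem{Nadler} S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, New York, 1992.

\bibitem{Parry} W.~Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. \textbf{122} (1966), 368--378.

\bibitem{Ritt} J.~F. Ritt, \emph{Permutable rational functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 399--448.

\end{thebibliography}

\end{document}
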